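\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Li}{\operatorname{Li}}
\def\qq{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\mm{\mathcal{M}}
\def\xx{\mathcal{X}}
\def\ee{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}

\title[The Northcott property in genus three]{On the Northcott property for Gross-Schoen cycles in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to at most four curves, the smallest closed subset of $\mm_3$ outside which the height of a canonical Gross-Schoen cycle grows at least linearly with the Faltings height. It consists of the hyperelliptic divisor, two surfaces, three explicit rational curves, and possibly these further curves, each of which is specified by an explicit branch.
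\end{abstract}

\maketitle

\section{Introduction}
\renewcommand*{\thethm}{\Alph{thm}}

Let $X$ be a smooth projective curve of genus $g\geq 3$ over $\overline{\qq}$. A canonical Gross-Schoen cycle $\Delta$ on $X^3$ is the modified diagonal \cite{gs} based at the class $K_X/(2g-2)$. We write $\pair{\Delta,\Delta}$ for its normalized Beilinson-Bloch height. Using Zhang's formulae \cite{zh}, de Jong \cite{dj} found a sequence of genus three curves over $\qq$ in which this height tends to infinity.

One would like to know which sequences behave in this way. Gao and Zhang \cite{gz} have shown that on a dense open subset of $\mm_g$ one has
\begin{equation}\label{ineq}
\pair{\Delta,\Delta}\geq \epsilon\, h_{\mathrm{Fal}}(X)-c
\end{equation}
for constants $\epsilon>0$ and $c$. They call the largest such subset the \emph{ample locus}, and raise the problem of determining it. Their proof uses functional transcendence, and gives no bound on the number or degree of the components of the complement.

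In genus three the complement is known to contain the following loci:
\begin{itemize}
\item the hyperelliptic divisor $H$;
\item the surface $P$ of Picard curves, by work of Laga and Shnidman \cite{ls}. It is the union of the curves $P_f$ parametrizing the quartics $y^3l(x,z)=f(x,z)$, where the squarefree binary quartic $f$ is fixed and the linear form $l$ varies;
\item the surface $S$ found by Deng \cite{de}. It consists of the smooth quartics $F$ whose $6\times 6$ catalecticant $\Cat(F)$ has rank at most four and whose cubic invariant $I_3(F)$ vanishes.
\end{itemize}
We add three curves, which appear to be new. Let $T_1$ and $T_2$ be traced out by
\begin{equation}\label{ciani}
ax^4+by^4+cz^4+2(x^2y^2+x^2z^2+y^2z^2)=0
\end{equation}
as $s$ varies in $\PP^1$, where $a,b,c$ are the roots of
\[ X^3+3X^2+sX+1 \qquad\text{resp.}\qquad X^3-(5s+2)X^2+3s^2X-s \, . \]
Let $T_3$ be traced out by the sections of the surface
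\begin{equation}\label{surface}
9(w^2-x^2-y^2-z^2)^2=4(x^2y^2+x^2z^2+y^2z^2)+24\,wxyz
\end{equation}
by the planes $\alpha x+\beta y+\gamma z=0$ with $\alpha^2+\beta^2+\gamma^2=0$.

\begin{thm}\label{main}
The complement $Z$ of the ample locus in $\mm_3$ is the union of $H$, $P$, $S$, $T_1$, $T_2$, $T_3$ and at most four further irreducible curves.
\end{thm}

Thus (\ref{ineq}) holds off this union. In particular the height tends to infinity in \emph{every} sequence of distinct points of $\mm_3\setminus Z$ defined over $\qq$, or over number fields of bounded degree. We deduce Theorem \ref{main} from a classification over function fields.

\begin{thm}\label{geom}
Let $T\subset \mm_3$ be an irreducible complex curve. With at most four exceptions, the canonical Gross-Schoen cycle of the generic member of $T$ has geometric height zero if and only if $T$ lies in the closure of $H\cup S$, or is one of the curves $P_f$, $T_1$, $T_2$, $T_3$.
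\end{thm}

The four possible exceptions are the same in both theorems. Each one, if it exists, has height zero and is the Zariski closure of one of the branches (v), (vi) of Section~\ref{sec:cases}. We expect that they do exist, but we have not proved this. The conjectured non-negativity of $\pair{\Delta,\Delta}$ over number fields is not addressed here.

As in the work of Yamaki \cite{ya} and de Jong \cite{dj}, we write the geometric height as a sum of local contributions. Only a fiber consisting of four lines can contribute negatively. We then use the potential of the Ceresa normal function. This function is studied by Deng \cite{de}, who observed that it vanishes doubly along the loci in question. Its Hessian is tied to the equation of the curve by results of Collino and Pirola \cite{cp} and Hain \cite{ha}. In the absence of four-line fibers we classify the families by comparing degrees and vanishing orders of covariants of this Hessian. At a four-line fiber we expand the potential and obtain equations in roots of unity, which we solve.

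Sections \ref{sec:flat} and \ref{sec:local} contain the reduction to curves and the analysis of the local contributions. The potential is discussed in Section \ref{sec:potential}, and the examples in Section \ref{sec:examples}. In Section \ref{sec:proof} the theorems are reduced to two statements, which are proved in Sections \ref{sec:balanced}--\ref{sec:cases}.

\renewcommand*{\thethm}{\arabic{section}.\arabic{thm}}

\section{Flat curves}\label{sec:flat}

We work over $\cc$, and pass to finite covers whenever convenient. Let $\nu$ be the Ceresa normal function on $\mm_3$. It takes values in the intermediate jacobians of the variation $\mathbb{V}$ of primitive third cohomology groups of the jacobians. These form a locally constant family of real tori, so locally $\nu$ gives a map to a fixed torus, the \emph{Betti map}. We call an irreducible algebraic curve in $\mm_3$ \emph{flat} if the Betti map is locally constant on it.

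\begin{thm}[{\cite[Theorem~1.1, Remark~1.3]{gz}}]\label{gzthm}
The complement $Z$ of the ample locus is the set of points lying on a germ of an analytic curve on which the Betti map is constant.
\end{thm}

\begin{lem}\label{dense}
The set $Z$ is the Zariski closure of the union of the flat curves.
\end{lem}
\begin{proof}
Call an irreducible subvariety $Y$ degenerate if the generic complex rank $r$ of the Betti map on $Y$ is less than $\dim Y$. The components of $Z$ are degenerate. We show by induction on dimension that flat curves are dense in a degenerate $Y$.

By \cite[Theorem~1.2]{gz2} we have $r=\dim\varphi(Y)+\frac12\dim U$. Here $\varphi$ is the mixed period map of $\nu|_Y$ modulo some normal subgroup of the generic Mumford-Tate group, and $U\subset\mathbb{V}_\qq$ is the unipotent part of that subgroup. The fibers of $\varphi$ are algebraic \cite{bbkt}, of dimension greater than $\frac12\dim U$, and on each of them the Betti map takes values in a translate of $U_\rr$. So they are degenerate, and we are done unless $\varphi$ is constant.

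In that case the Betti map is generically a submersion, with fibers of positive dimension, to a translate of $U_\rr$. By \cite[Theorem~2.16]{de} and semisimplicity this translate is $w+c+U_\rr$, with $w$ monodromy invariant and $c$ rational. The fibers over $w+c+U_\qq$ are Zariski dense in $Y$. They lie in zero loci of multiples of the admissible normal function $\nu-w$. These loci are algebraic \cite{bp}, and every curve in them is flat.
\end{proof}

\section{Local contributions}\label{sec:local}

Let $\pi\colon\xx\to B$ be a non-isotrivial stable curve of genus three over a smooth projective curve, with smooth non-hyperelliptic generic fiber. Put $E=\pi_*\omega_{\xx/B}$ and $d=\deg E>0$. For $v\in B$ let $\Gamma_v$ be the polarized dual graph of the fiber, the length of an edge being the thickness of its node. Let $\delta_0$ and $\delta_1$ be the total lengths of the non-separating and the separating edges. With $\lambda$ Zhang's invariant, the \emph{slope} of $\Gamma_v$ is $\mu=28\lambda-3\delta_0-8\delta_1$. We put
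\[ \eta_v=28\mult_v\overline{H}+\delta_0+12\,\delta_1-9\mu \, . \]

\begin{prop}\label{sum}
The geometric height of a canonical Gross-Schoen cycle equals $\frac1{12}\sum_v\eta_v$. It vanishes if and only if the image of $B$ in $\mm_3$ is flat.
\end{prop}
\begin{proof}
By \cite{zh} the height is $21(d-\sum_v\lambda(\Gamma_v))$. The relation $9d=\sum_v(\mult_v\overline H+\delta_0+3\delta_1)$, see \cite[Section~9]{dj}, gives the first claim. By the asymptotic formula of de Jong and Shokrieh \cite{djs}, the height is a positive multiple of the integral over $B$ of the curvature of the Hain-Reed metric. This form is semi-positive, and it vanishes exactly where the derivative of the Betti map does \cite[Section~2]{gz}.
\end{proof}

The dual graph of four lines in general position is the complete graph $K_4$. Let $m_e$ be its edge lengths and put $n_e=1/m_e$. Let $N_1,N_2,N_3$ be the sums of the $n_e$ over the three pairs of opposite edges. From Cinkir's tables \cite{ci} we have
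\begin{equation}\label{muK4}
\mu=G/D\, ,\qquad G=N_1N_2+N_1N_3+N_2N_3\, ,\qquad D=\sum_{\text{spanning trees }\mathcal T}\ \prod_{e\in \mathcal T}n_e\, .
\end{equation}

Consider next a fiber which is a nodal plane quartic consisting of a line and a smooth cubic, or of two lines and a smooth conic. We call it \emph{balanced} if there are integers $k_L>0$, one for each of its lines $L$, such that every node $e$ has thickness $\sum_{L\ni e}k_L$. We then write $r_v$ for the number of lines and put $w_v=\sum_L k_L$, so that $\delta_0=3w_v$.

\begin{lem}\label{positive}
If $\Gamma_v$ is not $K_4$, then $\eta_v\geq0$. Equality holds if and only if the fiber is smooth and non-hyperelliptic, or balanced.
\end{lem}
\begin{proof}
The slope is additive over the irreducible components of a graph, and vanishes on bridges and loops. In genus three there is at most one other component. As it is not $K_4$, it is a quadrilateral in which two opposite sides are edges of lengths $e_1\geq e_2\geq0$, and the other two are double edges of lengths $(a,a')$ and $(b,b')$. A double edge may be contracted to a vertex of genus one. Let $R=\frac{aa'}{a+a'}+\frac{bb'}{b+b'}$, a contracted double edge contributing zero. By \cite{ci}, or directly from \cite[Proposition~5.1]{dj},
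\[ \mu=\frac{4e_1e_2+(e_1+e_2)R}{e_1+e_2+R}=\min_x\left(e_1(x-1)^2+e_2(x+1)^2+Rx^2\right). \]
Taking $x=2/3$ gives $9\mu\leq e_1+25e_2+4R$. We have $4R\leq a+a'+b+b'$, and Yamaki's inequality gives $\mult_v\overline H\geq e_2$, see \cite[Section~9]{dj}. Hence $\eta_v\geq4e_2$. We have $\eta_v=0$ exactly when $e_2=\mult_v\overline H=0$, there are no other components, $a=a'$, $b=b'$ and $e_1=2R=a+b$.
\end{proof}

\section{The potential}\label{sec:potential}

Let $C$ be a plane quartic with at worst nodes and put $V=\mathrm{H}^0(C,\omega_C)$. It has a canonical equation $F\in\Sym^4V\otimes\det V^{-1}$, normalized by requiring the Poincar\'e residue to be the identity of $V$. We write $\xi^\#$ for the adjugate of a symmetric matrix and $\det(\cdot,\cdot,\cdot)$ for the polarized $3\times3$ determinant. The \emph{quartic part} of a quadratic form $q$ on $\Sym^2V^*$ is the form $p\mapsto q(p^2,p^2)$. The forms with quartic part $F$ are
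\begin{equation}\label{decomp}
q=\Cat(F)+\det(A,\cdot,\cdot)\, ,\qquad A\in\Sym^2V^*\otimes\det V\, .
\end{equation}
If $m\in\Sym^2V^*$ is non-degenerate, exactly one of these has $m$ in its kernel.

On a marked curve let $y_1,y_2,y_3$ be the basis of $V$ with period matrix $(2\pi i\,\mathrm{Id},\tau)$. The entries of $\tau\in\Sym^2V^*$ are local coordinates on $\mm_3\setminus H$. A \emph{potential} $W$ is obtained by pairing $y_1\wedge y_2\wedge y_3$ with a local holomorphic lift of $\nu$. Adding a constant vector to the lift changes $W$ by a \emph{period}, that is, a linear combination of the minors of $\tau$. By \cite{cp} and \cite[Theorem~2]{ha}, see also \cite[Proposition~3.5]{de}, the quartic part of the Hessian of $W$ is a non-zero constant times $F$. We scale $W$ so that this constant is one. The periods are the only functions whose Hessian has zero quartic part \cite[Proposition~3.6]{de}.

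Along a flat curve we subtract from the lift the constant value of the Betti map. By Griffiths transversality, $W$ and $dW$ then vanish on the curve. Therefore the Hessian $q$ of $W$ does not depend on the marking, and has the tangent vector of the curve in its kernel. Through (\ref{decomp}) it defines a holomorphic section $A$ of $\Sym^2E^*\otimes\det E$ over the locus of smooth non-hyperelliptic fibers.

Now let $C$ be a balanced fiber or a union of four lines. Mark the nearby curves so that the vanishing cycles are combinations of the first three cycles. The basis $y_i$ then trivializes $V$ on the deformation space of $C$, and the residue at a node $e$ is a constant vector $\pm p_e\in V^*$. For a line $L\subset C$ the three $p_e$ with $e\in L$, suitably signed, have sum zero. They span a plane $\hat L\subset V^*$, and we put $\xi_L=\sum_{e\in L}p_e^2$.

Complete the $p_e^2$ to a basis of $\Sym^2V^*$, and let $\tau_e,\tau_j$ be the corresponding coordinates. Since $\Sym^2V\to\mathrm{H}^0(\omega_C^{\otimes2})$ is an isomorphism, the functions $x_e=\exp\tau_e$ and $\tau_j$ are coordinates on the deformation space. Along a branch with parameter $t$, the order of $x_e$ is the thickness $m_e$, and $t\,d\tau/dt$ tends to $m=\sum m_ep_e^2$.

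\begin{lem}\label{extend}
Suppose that a flat curve has a branch through $C$. Then the Hessian $q$ of its potential is holomorphic in the $x_e,\tau_j$, and $q(m,\cdot)=0$ at $C$. For $\xi\in\Sym^2\hat L$ the form $q(\xi,\cdot)$ is constant on the stratum $\Sigma_L=\{x_e=0 \text{ for } e\in L\}$.
\end{lem}
\begin{proof}
By the characterization of periods, the fourth derivatives of $W$ with respect to $\tau$ are constant linear combinations of the second derivatives of $F$. Likewise $W'''$ is determined modulo $\det$ by the first derivatives of $F$. All derivatives of $F$ are holomorphic, because $\partial/\partial\tau_e=x_e\,\partial/\partial x_e$. Hence $W'''$ is holomorphic up to a term $(\sum a_e\tau_e)\det$ with constant $a_e$. The symmetry of $W''''$ at $C$ gives $a_e\det(p_f^2,\cdot,\cdot)=a_f\det(p_e^2,\cdot,\cdot)$, so all $a_e$ vanish.

Let $w$ be the value of $W'''$ at $C$. Then $q-\sum\tau_e\,w(p_e^2,\cdot,\cdot)$ is holomorphic. Take $p\in\hat L$ non-zero. The derivative of $F$ in the direction $p^2$ vanishes at $C$, so $w(p^2,\cdot,\cdot)=\det(\rho,\cdot,\cdot)$ for some $\rho\in\Sym^2V^*$. As $F(p)$ vanishes on $\Sigma_L$, we also have $w(p^2,p^2,\cdot)=0$, so $\rho=p\,\phi(p)$ with $\phi(p)\in V^*$. The symmetry of $w$ gives $\phi(p)\wedge p'=p\wedge\phi(p')$ for $p,p'\in\hat L$. Hence $\phi(p)=bp$ for a constant $b$. Any two lines share a node, so $b$ does not depend on $L$. Thus the monodromy along the branch changes $q$ by $2\pi i\,b\det(m,\cdot,\cdot)$. As $q$ is single-valued on the branch, $b=0$.

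The equation $q(m,\cdot)=0$ follows by passing to the limit. Finally we have $\partial_{\xi'}q(\xi,\cdot)=\partial_\xi q(\xi',\cdot)$ for all $\xi'$, and the right hand side vanishes on $\Sigma_L$.
\end{proof}

\section{Some flat families}\label{sec:examples}

\begin{prop}\label{examples}
The curves $P_f$, $T_1$, $T_2$, $T_3$ and all curves in $H$ or $S$ are flat.
\end{prop}
\begin{proof}
On $H$ the normal function vanishes. By \cite[Corollary~1.2]{de} it is torsion on the closure of the family $\sum_{k=1}^4c_kL_k^4$ with $\sum L_k=0$ and $\sum 1/c_k=0$. We check that $S$ has no other component. In $\Sym^4\cc^3$ each component has dimension at least $11$, and each member is apolar to a pencil of conics. Pencils with four base points give the family above. The other pencils without fixed line have four-dimensional apolar spaces. They form orbits of dimension at most six, and one orbit of dimension seven whose apolar space contains a Fermat quartic, for which $I_3\neq0$. Pencils with a fixed line depend on four parameters and have six-dimensional apolar spaces. So all other pencils contribute dimension at most $10$.

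For the remaining curves we use Proposition \ref{sum}. The singular fibers of $P_f$ occur when $l$ divides $f$. They consist of a line and a smooth cubic. They are balanced, since the automorphism of order three permutes the nodes.

A quartic $Q(x^2,y^2,z^2)$, with $Q$ a quadratic form, has discriminant proportional to $(\det Q)^4\prod Q_{ii}\,(Q^\#_{ii})^2$, see \cite{lr}. The orders of these factors are the thicknesses of the corresponding orbits of four, one and two nodes. For (\ref{ciani}) we have $\det Q=abc-(a+b+c)+2$. Thicknesses are measured on the $s$-line, and so may be fractional.

On $T_1$ we have $abc=-1$, $\det Q=4$ and $\prod Q^\#_{ii}=s-3$. At $s=3$ we find four lines with all thicknesses $\frac13$, so $\eta=-\frac14$. At $s=\infty$ one root is asymptotic to $-1/s$ and the others to $\pm\sqrt{-s}$. After rescaling the variables, the fiber is $(y^2+z^2)(2x^2+y^2-z^2)$, with all thicknesses $\frac12$, so $\eta=\frac14$.

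On $T_2$ we have $abc=s$, $\det Q=-4s$ and $\prod Q^\#_{ii}=-(s+1)^2$. At $s=0$ we find four lines, with thickness $\frac12$ on two opposite edges and $1$ on the others. Near $s=-1$ the numbers $a+1,b+1,c+1$ are asymptotic to $\pm2i\sqrt{s+1}$ and $\frac34(s+1)$. This gives four lines, with thickness $1$ on two opposite edges and $\frac12$ on the others. In both cases $\eta=0$ by (\ref{muK4}). At $s=\infty$ the rescaled fiber is $\frac13x^4+b'y^4+c'z^4+2x^2(y^2+z^2)$ with $b'+c'=5$ and $b'c'=3$, which is smooth.

For $T_3$ the linear forms on the moving plane form a bundle of degree two, so the discriminant has $72$ zeroes. The plane $y=ix$ cuts out the four lines
\[ \left(2x^2+3i(w-z)^2\right)\left(2x^2-3i(w+z)^2\right)=0\, . \]
The opposite nodes $x=0$, $w=\pm z$ are singular points of (\ref{surface}), so they have thickness at least two. Let $\varpi$ be a primitive cube root of unity. The plane $(x,y,z)=u(1,1,1)+v(1,\varpi,\varpi^2)$ cuts out
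\[ (w-u)(3w^3+3w^2u-15wu^2-23u^3-8v^3)=0\, , \]
a line meeting a smooth cubic transversally. At its nodes the derivative of the equation (\ref{surface}) in the direction $(1,\varpi^2,\varpi)$ is $288u^2v\neq0$, and that of the moving plane is proportional to $u\neq0$. So these nodes have thickness one, and the general fiber is smooth. By symmetry there are six fibers of the first kind and eight of the second. As $6\cdot8+8\cdot3=72$, there are no other singular fibers, and the thicknesses in the first kind are exactly $1,1,1,1,2,2$. Hence all $\eta_v$ vanish.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{geom}}\label{sec:proof}

Let $\pi\colon\xx\to B$ be as in Section \ref{sec:local}, with flat image $T$. In Section \ref{sec:balanced} we prove the following.

\begin{thm}\label{balanced}
If every fiber is smooth and non-hyperelliptic, or balanced, then $T$ lies in $S$ or is one of the $P_f$.
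\end{thm}

In Sections \ref{sec:expansion} and \ref{sec:cases} we prove the following.

\begin{thm}\label{fourlines}
If $\Gamma_v=K_4$ and $\eta_v\leq0$, then the branch of $T$ at $v$ belongs to a fixed list of eight branches. Four of these lie on $T_1\cup T_2\cup T_3$.
\end{thm}

We have $\sum\eta_v=0$ by Proposition \ref{sum}. If Theorem \ref{fourlines} applies at no $v$, then by Lemma \ref{positive} all $\eta_v$ vanish and Theorem \ref{balanced} applies. An irreducible curve is determined by any one of its branches. With Proposition \ref{examples} this gives Theorem \ref{geom}. Theorem \ref{main} then follows from Lemma \ref{dense}.

\section{Proof of Theorem \ref{balanced}}\label{sec:balanced}

We have $9d=\sum\delta_0$, hence
\[ \sum_vw_v=3d\, . \]
We put $r_v=w_v=0$ at smooth fibers, write $t$ for a parameter at $v$, and use the same letter for a line and its equation. For a line $L$ in the fiber at $v$ we have $F|_L\equiv0\bmod t^{k_L}$.

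\begin{lem}\label{vanish}
The section $A$ is holomorphic on $B$. For a line $L$ in a fiber, both $q(\xi_L,\cdot)$ and $A(L,\cdot)$ vanish modulo $t^{k_L}$.
\end{lem}
\begin{proof}
The components of $A(L,\cdot)$ are linear combinations of the expressions $q(p^2,p'u)-q(pp',pu)$ with $p,p'\in\hat L$ and $u\in V^*$. By Lemma \ref{extend} it therefore suffices to prove both vanishings at $t=0$.

Suppose there is one line $L=z$. Then $m=k_L\xi_L$, so $q(\xi_L,\cdot)=0$. Write $F=zg(x,y)+z^2(\cdots)$. The symmetric group permuting the three $p_e$ fixes $\xi_L$ and acts on $g$ by the sign, so $\xi_L$ annihilates $g$. Hence $\Cat(F)(\xi_L,\cdot)$, and with it $\det(A,\xi_L,\cdot)$, vanishes on $\hat L\cdot V^*$. As $\xi_L$ has rank two, this says that $A(L,\cdot)=0$.

If there are two lines, we can write $F=xy(z^2-x^2-y^2+axy)$ up to a scalar. The two $\xi_L$ are proportional to $3\partial_z^2+\partial_y^2$ and $3\partial_z^2+\partial_x^2$, which send $F$ to $2ax^2$ and $2ay^2$. So for a suitable multiple $A$ of $\partial_z^2$ the form (\ref{decomp}) has both $\xi_L$ in its kernel. Since $m=\sum k_L\xi_L$ is non-degenerate, this form is $q$.
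\end{proof}

For a section $p$ of $\pi$ put $h(p)=\deg p^*\omega_{\xx/B}$. We have $h(p)>0$ by Arakelov \cite{ar}. In the next two lemmas the $z_v$ are non-negative integers.

\begin{lem}\label{line}
Let $\ell\subset E$ be a line subbundle with $\ell\equiv L\bmod t^{k_L-z_v}$ for all lines $L$ in all fibers. Then the restriction $F|_\ell$ of $F$ to the line $\ell=0$ vanishes at $v$ to order at least $w_v-r_vz_v$. If the points of intersection of $\ell$ with $\xx$ are sections $p_1,\ldots,p_4$, then
\[ \sum h(p_i)\leq\sum r_vz_v-4\deg\ell\, . \]
\end{lem}
\begin{proof}
The order is at least each of the $k_L-z_v$, and at most one of these is positive. The form $F|_\ell$ is a section of $\Sym^4(E/\ell)\otimes\det E^{-1}$, and its linear factors span subbundles of degrees $d-\deg\ell-h(p_i)$. So it has $3d-4\deg\ell-\sum h(p_i)$ zeroes.
\end{proof}

\begin{lem}\label{picard}
Let $p$ be a section of $\pi$ with $L(p)\equiv0\bmod t^{k_L-z_v}$ for all lines $L$ in all fibers. Put $z=\sum r_vz_v$. If $h(p)\leq d/2-z/4$, then $T$ is one of the $P_f$.
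\end{lem}
\begin{proof}
Write $h=h(p)$. Let $U\subset E$ consist of the forms vanishing at $p$, and let $\ell\subset U$ be the tangent line. If the gradient of $F$ at $p$ vanishes to order $b_v$, then $b=\sum b_v=3h+\deg\ell-d$, and $\deg U/\ell=2h-b$. Modulo $t^{k_L-z_v}$ the gradient is a multiple of $L$, so $\ell\equiv L\bmod t^{k_L-z_v-b_v}$.

Let $j\in\{2,3,4\}$ be the generic order of contact of $\ell$ at $p$. The leading coefficient of $F|_\ell$ at $p$ is a non-zero section of a line bundle of degree $j(2h-b)+(4-j)h-d$. By Lemma \ref{line} it has at least $3d-z-2b$ zeroes. The bound on $h$ now gives
\[ (j-4)d/2-jz/4-(j-2)b\geq0\, . \]
Hence $j=4$, $z=b=0$ and $h=\deg U=-\deg\ell=d/2$.

So $p$ is a hyperflex, at which the gradient never vanishes. Completing the cube splits $E\to E/U$, and gives $F=y^3l+ylg+f$. Here $y$ and $l$ generate $E/U$ and $\ell$, and $g$, $f$ are sections of $\Sym^2U$, $\Sym^4U$, each twisted by a line bundle of degree $-d$.

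Suppose $g\neq0$. One of its linear factors spans a subbundle $M$ of degree at least $d/2$, so $\deg U/M\leq0$. For degree reasons $g$ and $f$ are then divisible by $M^2$, and the generic fiber is singular. Thus $g=0$. The discriminant of $f$ is a non-zero section of a line bundle of degree zero, so the cross ratio of $f$ is constant.
\end{proof}

By Lemma \ref{vanish} the section $\det A$ of $\det E$ has at least $3d$ zeroes, so it vanishes. We distinguish cases according to the generic rank of $A$.

\emph{Rank two.} Then $A^\#$ is a non-zero section of $\ell^{2}\subset\Sym^2E$ for a line subbundle $\ell$. Its vanishing orders $z_v$ have sum $2\deg\ell$. Modulo $t^{k_L}$ it is a multiple of $L^2$, so Lemma \ref{line} applies after a base change. It gives $\sum h(p_i)\leq0$, a contradiction.

\emph{Rank one.} Locally $A=t^{z_v}p^2$, where $p$ generates a line subbundle of $E^*$ of degree $-h$, and $\sum z_v=d-2h$. We have $L(p)\equiv0\bmod t^{k_L-z_v}$. The section $F(p)$ has degree $d-2\sum z_v$ and at least $\frac32d-\sum z_v$ zeroes, so it vanishes. Thus $p$ is a section of $\pi$, and Lemma \ref{picard} applies.

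\emph{Rank zero.} Now $q=\Cat(F)$. Choose coordinates with $L=z$ and $\xi_L=\partial_x\partial_y$. Modulo $t^{k_L}$ the form $F$ contains neither $x^4$, nor $y^4$, nor a monomial divisible by $xy$. No three of the remaining monomials have product $x^4y^4z^4$, so $I_3(F)\equiv0\bmod t^{k_L}$. The section $I_3(F)$ of $\det E$ thus has at least $\frac32d$ zeroes, and vanishes. If $q$ has rank at most four we conclude that $T\subset S$.

Otherwise the kernel of $q$ is a line subbundle $K\subset\Sym^2E^*$. At a singular fiber it has a generator $\xi$ with $\xi(0)=m$. The adjugate of the $6\times6$ matrix $q$ is a non-zero section of $K^2\otimes\det E^3$. Its vanishing orders $z_v$ have sum $z=2\deg K+3d$. We compute in a basis starting with the $\xi_L$.

If there is one line, the first row and column of $q$ are divisible by $t^{k_L}$, so $\xi$ is proportional to $\xi_L$ modulo $t^{k_L-z_v}$. If there are two lines, the $(2,1)$-entry vanishes on both strata $\Sigma_L$, and hence is divisible by $t^{w_v}$. Then so is the $(1,2)$-cofactor. As the first two coordinates of $\xi$ are units, we get $z_v\geq w_v$.

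It follows that $\det\xi$ has at least $3d-z$ zeroes. It is a section of $K^{-3}\otimes\det E^{-2}$, which has the smaller degree $(5d-3z)/2$. So $\det\xi=0$. In particular no fiber has two lines, and $\xi$ has generic rank two. Let $\ell\subset E$ be its kernel. The non-zero section $\xi^\#$ of $K^{-2}\otimes\ell^2\otimes\det E^{-2}$ shows that $2\deg\ell\geq z-d$. Lemma \ref{line} gives $\sum h(p_i)\leq2d-z$, so Lemma \ref{picard} applies to one of the $p_i$. This proves Theorem \ref{balanced}.

\section{The potential near four lines}\label{sec:expansion}

Let $C$ be the union of lines $L_1,\ldots,L_4$. We take for $L_i$ the differential given by the triangle of $K_4$ opposite to the vertex $i$, oriented so that $\sum L_i=0$. The coordinate $\tau_{ij}$ then takes the value $-L_k(p)L_l(p)$ on $p^2$, where $\{i,j,k,l\}=\{1,2,3,4\}$. We fix signs so that $F=L_1L_2L_3L_4$ at $C$.

Consider a branch of a flat curve through $C$. By Lemma \ref{extend} its potential is
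\[ W=\tfrac12q_0(\tau,\tau)+\sum l_e\tau_e+\mathrm{const}+W_+(x)\, , \]
with $W_+$ a power series without constant term. This series is determined by $F$. It is therefore independent of the branch, and invariant under the symmetric group $\mathfrak S_4$. The quadratic term corresponds to the tropical Ceresa class of $K_4$ studied by Zharkov \cite{zk}.

\begin{lem}\label{series}
For some constant $\theta$ we have
\[ \begin{split} W_+={}&\sum_e\Li_2(x_e)-\sum_{\text{adjacent}}\Li_2(x_ex_f)+\sum_{\text{opposite}}x_ex_f(1+x_e+x_f)\\ &+\Big(2\sum_{\text{stars}}-\,2\sum_{\text{paths}}+\,\theta\sum_{\text{triangles}}\Big)x_ex_fx_g+\cdots , \end{split} \]
where the omitted terms have degree at least four and involve three edges or two opposite edges.
\end{lem}
\begin{proof}
Set $x_e=0$ for the edges outside a spanning tree, and take the basis $y_i$ dual to their $p_e$. The curve is rational with three nodes, and $y_i=dz/f_i(z)$ for quadratic polynomials $f_i$ of discriminant one. The exponentials of the $\tau_{ij}$ are cross ratios of their roots. It follows that the Gram matrix $Q$ of the $f_i$ for the discriminant form has entries $\chi(\exp\tau_{ij})$, where $\chi(x)=(1+x)/(1-x)$. Here $\tau_{ij}$ denotes a matrix entry. The $f_i$ satisfy the quadratic relation $Q^\#$, and normalizing residues gives
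\[ F=\pm\frac{(y_1y_2y_3)^2}{2\sqrt{-\det Q}}\sum_{i,j}\frac{Q^\#_{ij}}{y_iy_j}\, ,\qquad\text{so}\qquad \frac{\partial^2W_+}{\partial\tau_{12}^2}=\pm\frac{Q_{12}^2-1}{2\sqrt{-\det Q}}+\mathrm{const}\, . \]
Let $x,y,z$ be the variables of the tree. For a star the off-diagonal entries of $Q$ are $-\chi(x),-\chi(y),-\chi(z)$, and our convention makes the last sign positive. At $z=0$ we have $\sqrt{-\det Q}=\chi(x)+\chi(y)$, and we obtain
\[ W_+=\Li_2(x)+\Li_2(y)-\Li_2(xy)\, ,\qquad \frac{\partial W_+}{\partial z}=\frac{(1-x)(1-y)}{1-xy}\, . \]
For a path with middle edge $y$ the entries are $\chi(y),\chi(xy),\chi(yz)$. At $z=0$ we obtain $\partial W_+/\partial z=(1-y)(1-xy)/(1-x)$. These formulae give all the stated coefficients.
\end{proof}

Write a vector $u=(u_e)$ as $u_e=m_ev_e$ with $v_{ij}=\phi_i+\phi_j+\psi_k$, where $k\in\zz/3$ labels the pair of opposite edges containing $ij$.

\begin{lem}\label{hessian}
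We have $D\,q_0(u,u)=-\sum_{ij}n_{ij}(\phi_i-\phi_j)^2+\sum_kN_k(\psi_{k+1}-\psi_{k+2})^2$. In particular the kernel of $q_0$ is spanned by $m$.
\end{lem}
\begin{proof}
The right hand side equals $-\sum_{ij}n_{ij}(v_{ik}-v_{jk})(v_{il}-v_{jl})$, and so has $m$ in its kernel. When expanded it is a combination of the three products $u_{ij}u_{kl}$ and the four sums $-(u_{ij}u_{ik}+u_{ij}u_{il}+u_{ik}u_{il})$. Each of these has quartic part $L_1L_2L_3L_4$. The coefficients of the former add up to the contribution of the paths to $D$, and those of the latter to the contribution of the stars. Now use the uniqueness statement following (\ref{decomp}).
\end{proof}

Put $\kappa=D/G$. Given $\gamma=(\gamma_e)$ with sum zero, let $\rho_i$ be the sum of the $\gamma_e$ at the vertex $i$, and $\sigma_k$ their sum over the $k$-th pair. Let $\Lambda$ be the Laplacian of $K_4$ with weights $n_e$. By Lemma \ref{hessian} the function $\frac12q_0(u,u)+\sum\gamma_ev_e$ is critical at
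\begin{equation}\label{critical}
\phi=D\Lambda^{-1}\rho\, ,\qquad\psi_k=-\kappa N_k\sigma_k\, .
\end{equation}
By the matrix-tree theorem its critical value $\ee(\gamma)$ is given by
\begin{equation}\label{energy}
2\ee(\gamma)=\sum_i\rho_i^2\,(n_{jk}n_{jl}+n_{jk}n_{kl}+n_{jl}n_{kl})+\sum_{\{ij,kl\}}n_{ij}n_{kl}(\rho_i+\rho_j)^2-\kappa\sum_kN_k\sigma_k^2\, .
\end{equation}

\begin{lem}\label{roots}
For a suitable parameter $t$ we have $x_e=c_et^{m_e}(1+o(1))$ on the branch, with all $c_e$ roots of unity.
\end{lem}
\begin{proof}
The limit mixed Hodge structure of $\mathbb V$ at $C$ has only even weights. By the theorem of the fixed part, $\mathbb V$ has no monodromy invariants on the flat curve. So the value of the Betti map is rational, and $\nu$ is torsion on the curve.

Consequently both the local monodromy and $\mathfrak S_4$ change $W$ by rational periods. These are $\gamma$ times sums of $k\times k$ minors of $\tau$ with coefficients in $(2\pi i)^{3-k}\qq$, where $\gamma$ is our scaling constant. The monodromy changes $W$ by $2\pi i\,q_0(p_e^2,\tau)$ plus a constant, and $q_0$ is rational. Hence $\gamma\in(2\pi i)^{-1}\qq$. The action of $\mathfrak S_4$ now gives $l_e-l_f\in2\pi i\,\qq$.

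The equation $dW=0$ gives $q_0(\log c,\cdot)+l=0$. Evaluating at $m$ gives $\sum m_el_e=0$, so all $l_e$ lie in $2\pi i\,\qq$. By Lemma \ref{hessian} we find $\log c\in2\pi i\,\qq^6+\cc m$.
\end{proof}

Replace $t$ by a power, so that $\min m_e=1$. The $m_e$ are now rational numbers. Edges of length one are called \emph{short}. Write $x_e=c_et^{m_e}\exp u_e$, and reparametrize so that the $u_e$ of the short edges have sum zero. On this hyperplane $q_0$ is non-degenerate, and $u$ is the unique small critical point of
\[ \tfrac12q_0(u,u)+W_+(ct^m\exp u)\, . \]
Hence \emph{the branch is determined by $m$ and $c$}.

The critical value is a power series in the $c_et^{m_e}$, invariant under the symmetries of $m$. It must vanish identically in $t$. We call the vanishing of the coefficient of $t^k$ the \emph{equation of level $k$}. If a length $k$ is not a sum of smaller lengths, this equation reads $\sum_{m_e=k}c_e=0$. In particular the $c_e$ of the short edges have sum zero, and
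\begin{equation}\label{twice}
\text{the smallest non-integral length, if any, occurs at least twice.}
\end{equation}
Let $c'$ be the restriction of $c$ to the short edges, extended by zero. By Lemma \ref{series} the equation of level two is
\begin{equation}\label{level2}
\Phi+\sum_{m_e=2}c_e=0\, ,\qquad \Phi=\frac34\sum_e(c'_e)^2+2\sum_{\text{opposite}}c'_ec'_f+\ee(c')\, .
\end{equation}
So $\Phi$ is an algebraic integer, and its conjugates are bounded in absolute value by the number $j$ of edges of length two.

Let $u'$ be the critical point (\ref{critical}) for $\gamma=c'$, and put $x'=ct^m\exp(tu')$. If all lengths are integers, the equations of levels three and four are
\begin{equation}\label{level34}
[t^3]\,W_+(x')=0\, ,\qquad [t^4]\,W_+(x')+\ee(\gamma')=0\, ,
\end{equation}
where $\gamma'_e=m_e\,[t^2]\,(x_e\,\partial W_+/\partial x_e)(x')$. Given the lower equations, they are unchanged when a multiple of $m$ is added to $u'$.

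\section{Proof of Theorem \ref{fourlines}}\label{sec:cases}

The hypothesis is that $9G/D\geq\sum m_e$. We list edges in the order $12$, $13$, $14$, $23$, $24$, $34$. We show that, up to $\mathfrak S_4$ and rescaling of $t$, only the following can occur.
\[ \begin{array}{c|l|l}
 & m & c\\ \hline
\text{(i)} & (1,1,1,1,1,1) & (1,\varpi,\varpi^2,\varpi^2,\varpi,1)\\
\text{(ii)} & (1,2,2,2,2,1) & (1,-1,-1,-1,-1,-1)\\
\text{(iii)} & (2,1,1,1,1,2) & (1,1,-1,-1,1,1)\\
\text{(iv)} & (2,1,1,1,1,2) & (\zeta,1,i,-i,-1,-\zeta)\ \text{for a single value of }\zeta\\
\text{(v)} & (1,1,2,2,2,2) & (1,-1,\zeta,-\zeta,-1,-1)\, ,\ \zeta^2-\zeta+1=0\\
\text{(vi)} & (1,1,1,1,3,2) & (-\zeta,-1,\zeta,1,1,1)\, ,\ \zeta^2-\zeta+1=0
\end{array} \]
This suffices. Indeed $T_1$ has the branch (i), and $T_2$ has the branch (ii). Both $T_2$ and $T_3$ have a branch with the lengths of (iii) and (iv), and $T_2\neq T_3$ since only $T_3$ has a balanced fiber.

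We go through the possible sets of short edges. A vanishing sum of at most five roots of unity is a union of rotated sets of all second, third or fifth roots of unity \cite{cj}. We have $\kappa\leq3/2$, since all $n_e\leq1$, every spanning tree contains at least two pairs of adjacent edges, and every such pair lies in three trees. All values of $\Phi$ below come from (\ref{energy}) and (\ref{level2}).

\medskip\noindent\emph{Six short edges.} Put $p=\sum c_e^2$ and $M=\sum_{\text{opposite}}c_ec_f$. Then $12\Phi=17p-56M=0$. So $p/56$ is an algebraic integer all of whose conjugates have absolute value less than one, and $p=M=0$. Using complex conjugation we see that $\prod(X-c_e)$ is a polynomial in $X^3$. With $M=0$ this implies that, after relabeling and rescaling, the edges $k4$ carry $\varpi^k$ and their opposites $\zeta\varpi^k$. On these edges $u'$ equals $(4-20\zeta)\varpi^k/3$ and $(4\zeta-20)\varpi^k/3$. Level three reads
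\[ (\zeta-1)^2(9\zeta+11)+\theta(\zeta^3+3\zeta)=0\, . \]
The branch of $T_1$ at $s=3$ has $\zeta=1$, because the automorphisms of (\ref{ciani}) exchange opposite nodes. \emph{Hence $\theta=0$.} So $\zeta=1$ always, and we get (i).

\medskip\noindent\emph{Five short edges.} By (\ref{twice}) the remaining length $m_{34}=N$ is an integer. We have $\mu=(2N+1)/(2N+2)$, so the hypothesis forces $N=2$ and $\kappa=6/5$. Put $g=c_{13}+c_{24}-c_{14}-c_{23}$. Then $\Phi+\frac35g^2$ is integral away from $2$, so $5$ divides $g^2$.

Suppose the five $c_e$ are the fifth roots of unity, with $c_{12}=1$. The divisibility forces $c_{13}c_{24}=1$. Then $\Phi=-\frac{31}4\pm\frac12\sqrt5$, which is impossible. Otherwise they are $1,\varpi,\varpi^2,\zeta,-\zeta$. Then $g$ is, up to a unit and the choice of the root of unity $\zeta$, one of $1$, $2\zeta+\sqrt{-3}$, $\zeta+2$. But $g$ and $\bar g$ both vanish modulo a prime above $5$. This gives $1\equiv0$, $4\equiv3$ or $1\equiv4$, a contradiction.

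\medskip\noindent\emph{A cycle of four short edges.} Let $12$ and $34$ be the other edges. We have $\mu=(1+n_{12}+n_{34})/((1+n_{12})(1+n_{34}))<1$, so $m_{12}+m_{34}<5$. By (\ref{twice}) both equal some $x=1/n$, and the hypothesis becomes $x\leq2$. Up to symmetry $(c_{13},c_{14},c_{23},c_{24})$ is $(g,h,-g,-h)$ or $(g,h,-h,-g)$.

In the first case write $g/h=e^{2i\vartheta}$. Then
\[ \Phi/gh=(7+8n)\cos^2\vartheta+\Big(1+\frac{8n^2}{1+2n}\Big)\sin^2\vartheta>0\, . \]
So $x=2$ and $11\cos^2\vartheta+2\sin^2\vartheta\leq2$. This gives (iii).

In the second case $\Phi=(7+8n)(g^2+h^2)/2$. The bound on the conjugates of $\Phi$ forces $g^2+h^2=0$. We may take $g=1$ and $h=i$, and level $x$ gives $c_{12}=-c_{34}=\zeta$. By the symmetry $(12)(34)$, the terms of odd degree in the short edges vanish. The term quadratic in the other two edges is $(2(1+x)^2-\frac12)\zeta^2t^{2x}$. It cannot cancel if $x<2$. For $x=2$, level four reads $\frac{35}2\zeta^2+8i\zeta+\mathrm{const}=0$, the middle term coming from the stars. The sum of the two roots is not an algebraic integer, so at most one is a root of unity. This gives (iv).

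\medskip\noindent\emph{The short edges $12,13,14,23$.} Put $p=n_{24}$, $r=n_{34}$ and $s=p+r$. Then $D=3+5s+3pr$ and $G=5+3s+pr$. If the total length $\delta$ is at least $10$, then $s\geq4/(\delta-4)$ gives $\mu\leq(5\delta-8)/(3\delta+8)<\delta/9$. So either $p=r$, or $\{p,r\}=\{\frac12,\frac13\}$ and $\kappa=1$. Put $g=c_{14}$ and $h=c_{23}$.

If $c_{13}=-c_{12}$ and $h=-g$, then
\[ 2\Phi=(8+3s+pr)g^2+(5+3s-\kappa(2+s))c_{12}^2+4(r-p)c_{12}h\, . \]
Hence $2|\Phi|\geq3+pr+\kappa(2+s)-4|p-r|>4$, using $\kappa\geq3/5$ when $p=r$. This is impossible. So we may assume $c_{12}=-g$ and $c_{13}=-h$. Then $2\Phi=\alpha g^2-\beta gh+\gamma h^2$ with
\[ \alpha=8+3r-\kappa(3+r)\, ,\quad\beta=4(r+\kappa)\, ,\quad\gamma=5+2p+3r+pr-\kappa(3+p)\, . \]
If $p=r\neq\frac12$ we need $\Phi=0$. As $\alpha-\gamma=3-2p-p^2\neq0$, this requires $g=\pm h$. But $\alpha+\gamma-\beta=(7-3p-p^2+p^3)/(1+p)>0$. If $p=r=\frac12$ then $264\,\Phi=764g^2-824gh+533h^2$, so $\Phi$ is not integral at $2$.

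In the two remaining cases $|\Phi|=1$. Write $g/h=e^{i\vartheta}$. For $r=\frac13$ we have $6\Phi=17g^2-16gh+11h^2$, and $\cos\vartheta\in\{\frac8{11},\frac8{17}\}$. For $r=\frac12$ we have $\Phi=3g^2-3gh+2h^2$, and $\cos\vartheta\in\{\frac12,\frac34\}$. Since $2\cos\vartheta$ is integral, we have $r=\frac12$ and may take $h=1$, $g=\zeta$ with $\zeta^2-\zeta+1=0$. Level two gives $c_{34}=1$. Modulo $m$ we have $u'=(1-\zeta,0,2\zeta-4,1-5\zeta,11+3\zeta,10\zeta)$, and level three gives $c_{24}=1$. This is (vi).

\medskip\noindent\emph{A short triangle or star.} Let $c_k=\varpi^k$ be the values on the short edges, and $1/n_k$ the lengths of the opposite edges. Then
\[ 2\Phi=\sum_k c_k^2(n_{k+1}n_{k+2}-\kappa n_k)\qquad\text{resp.}\qquad2\Phi=(3-\kappa)\sum_k c_k^2n_k\, . \]
If $\Phi\neq0$ then some $n_k$ is $\frac12$, so by (\ref{twice}) the $n_k$ differ by at most $\frac12$. This gives $|\Phi|<1$, which is impossible for a non-zero element of $\zz[\varpi]$. So $\Phi=0$, which forces all $n_k$ to equal some $n=1/x$.

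On the short edges $u'=Uc$, with $U=2n^2(3+n)/(3+3n)$ resp.\ $U=(2+6n)/(3+3n)$. They contribute to level three the positive number
\[ \tfrac32U^2+\tfrac92U+\tfrac13\qquad\text{resp.}\qquad\tfrac32U^2+\tfrac92U+\tfrac73\, . \]
Other terms occur only for $x\in\{\frac32,2,3\}$. For $x=3$ the number is $\frac{296}{243}$ resp.\ $\frac{25}3$, which is not a sum of roots of unity. For $x\in\{\frac32,2\}$ the values $\tilde c_k$ on the opposite edges have sum zero. If $x=\frac32$ the other term is a symmetric quadratic form in them, and so vanishes. If $x=2$ the number is $\frac{499}{216}$ resp.\ $\frac{248}{27}$, and the other term is $-\frac{38}9\sum c_k\tilde c_k$ resp.\ $-\frac{52}9\sum c_k\tilde c_k$. As $|\sum c_k\tilde c_k|$ is $0$ or $3$, there is no solution.

\medskip\noindent\emph{A short path.} Take $c_{12}=\varpi$, $c_{23}=1$, $c_{34}=\varpi^2$. Put $a=n_{14}$, $p=n_{13}$, $r=n_{24}$ and $s=p+r$. Then
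\[ \Phi=\frac{3+a}2(\varpi p+\varpi^2r-\kappa)\, ,\qquad\kappa=\frac{1+3a+2s(1+a)+pr(3+a)}{2+2a+s(3+a)}\, . \]
The real part of $\Phi$ is negative, so $j\geq1$, and $|p-r|\leq\frac12$ by (\ref{twice}). As $\Phi\in\zz[\varpi]$, the number $(3+a)(p-r)/2$ is an integer. So $p=r$, and $-\Phi$ is a positive integer. If $p\neq\frac12$ then $a=\frac12$ and $j=1$, whereas $-\Phi>\frac74\cdot\frac56>1$. If $p=\frac12$ then $-\Phi=(3+a)(25+27a)/(40+24a)>1$. For $a=\frac12$ this is not an integer. For $a\neq\frac12$ it must equal $2$, so $27a^2+58a-5=0$, which has no rational root.

\medskip\noindent\emph{Two opposite short edges.} Take $c_{12}=1$, $c_{34}=-1$. Then $\Phi=\frac32+\sum n_e+\frac12\sum n_en_f$, summed over the other four edges and their adjacent pairs. Thus $\frac32+\frac j2<\Phi\leq j$. So $j=4$ and $\Phi=4$, which gives (ii).

\medskip\noindent\emph{Two adjacent short edges.} Take $c_{12}=1$, $c_{13}=-1$. Put $a=n_{14}$, $b=n_{23}$, $p=n_{24}$, $r=n_{34}$ and $s=p+r$. Then $2\Phi=3+Y$, with
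\[ Y=\frac{a(2+s)(2s+a(2+s))+(p-r)^2}{(1+p)(1+r)+(a+b)(2+s)}>0\, . \]
So $\Phi$ is an integer with $2\leq\Phi\leq j$. If $j\geq3$ then $a,b,p,r\leq\frac12$, and $Y<3$. Hence $Y=1$ in all cases. Two of $a,b,p,r$ equal $\frac12$, and by (\ref{twice}) the other two are equal or are reciprocals of integers. We claim that all four equal $\frac12$. For $a=\frac12$ the equation $Y=1$ reads
\[ b=s-\tfrac12+\frac{5(p-r)^2}{4(2+s)}\, . \]
Up to symmetry there are four cases.
\begin{itemize}
\item $a=b=\frac12$. Either $p=r$, or $|p-r|\leq\min(\frac12,1-s)$. In both cases the equation forces $p=r=\frac12$.
\item $a=p=\frac12$. If $b=r$ then $r=\frac12$. Otherwise $r=1/N$ and $b=1/N'$ with integers $N,N'\geq3$, and $(40-5N')N^2+(16-20N')N=36N'$. So $N'\leq7$. The discriminant is $64(4+80N'-5N'^2)$, which is not a square for $3\leq N'\leq7$.
\item $p=r=\frac12$. Then $b=3a^2+a-\frac34$. This is negative for $a\leq\frac13$, and equals $a$ only for $a=\frac12$.
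\item $b=p=\frac12$. The numerator of $Y-1$ increases with $a$. For $a=\frac12$ and $r<\frac12$ it is negative, as in the first case. This settles $a,r\leq\frac12$. For $a=r$ it equals $a^4+7a^3+\frac{49}4a^2-3a-\frac52$, whose only positive root is $\frac12$.
\end{itemize}
So $m=(1,1,2,2,2,2)$, $\kappa=\frac56$ and $u'=(\frac12,-\frac12,0,0,6,-6)$. Level three gives $c_{24}=c_{34}$. Call this number $k$, and put $g=c_{14}$, $h=c_{23}$. Level two says that $(g+h)/2=-1-k$. This is an algebraic integer, so either $h=-g$ and $k=-1$, or $g=h=k^2$ with $k$ a primitive cube root of unity. In (\ref{level34}) we have $\gamma'=2(1,1,g,h,k,k)$, and level four reads
\[ \tfrac12-3g-h+18k+\tfrac14(g^2+h^2)+gh-2k(g+h)-\tfrac12k^2+\ee(\gamma')=0\, . \]
In the second case the last term of (\ref{energy}) contributes $-\frac{35}3g^2$, and all other terms are integral at $3$. This is impossible. In the first case $\ee(\gamma')=30-10g+\frac{25}2g^2$, and the equation becomes $12(g^2-g+1)=0$. This gives (v), and completes the proof of Theorem \ref{fourlines}.

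\end{document}
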